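\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.2cm,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Endpoint bilinear quasimode estimates in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58J40, 42B20, 81Q20}
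\keywords{Bilinear estimates, quasimodes, rough metrics, singular Radon transforms}

\begin{document}

\begin{abstract}
We find the optimal form of the $L^2$ bilinear quasimode estimate for Laplace-like operators on compact three-manifolds, the one case in which the bounds of Guo, Han and Tacy contain a logarithm. The logarithm can always be improved to a little-$o$, uniformly in the higher frequency. Magnetic Laplacians on the flat torus show that nothing more is true in general. The logarithm disappears when the symbol is real analytic or its rays are reversible. For the Laplace--Beltrami operator we prove the log-free estimate for metrics of class $C^{1,1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\M,g)$ be a compact three-dimensional Riemannian manifold without boundary, and let $u,v$ be $L^2$ normalised eigenfunctions of the Laplacian with frequencies $2\le\lambda\le\mu$. Sogge's $L^4$ estimate \cite{So} bounds $\|uv\|_{L^2}$ by $(\lambda\mu)^{1/4}$. Burq, G\'erard and Tzvetkov \cite{BGT} eliminated the higher frequency at the price of a logarithm:
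$$\|uv\|_{L^2}\les\lambda^{1/2}(\log\lambda)^{1/2}.$$
Guo, Han and Tacy \cite{GHT} went on to estimate products in all Lebesgue spaces between $L^2$ and $L^\infty$, in all dimensions, in the following semiclassical setting.

\begin{defn}[Laplace-like symbols]
A smooth real symbol $p(y,\theta)$ on $T^*\M$ is \emph{Laplace-like} if $\nabla_\theta p\ne0$ on $\{p=0\}$ and each hypersurface $\{\theta:p(y,\theta)=0\}$ has definite second fundamental form. A \emph{ray} of $p$ is the projection to $\M$ of a bicharacteristic in $\{p=0\}$.
\end{defn}

\begin{defn}[Quasimodes]\label{def:qm}
A family $u=u(h)$ is a \emph{localised quasimode} of $p$ if
$$\|u\|_{L^2}=1,\qquad\|p(y,hD)u\|_{L^2}\les h,\qquad u=\chi(y,hD)u+O_{C^\infty}(h^\infty)$$
for some $\chi\in C_0^\infty(T^*\M)$.
\end{defn}

Let $u(h)$ and $v(\sigma)$ be localised quasimodes of a Laplace-like symbol, with $\sigma\le h$. The bounds of \cite[Theorem 1.3]{GHT} are sharp powers of $h$ and $\sigma$, except for the $L^2$ norm in dimension three. There the bound is
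\begin{equation}\label{eq:GHT}
\|uv\|_{L^2}\les h^{-1/2}|\log h|^{1/2},
\end{equation}
and one would like to replace it by
\begin{equation}\label{eq:logfree}
\|uv\|_{L^2}\les h^{-1/2}.
\end{equation}
For the Laplacian, \eqref{eq:logfree} was proved by Deng, Zhang and Zhao \cite{DZZ} on the round sphere, and by Gan, Zhang and Zhu \cite{GZZ} for every smooth metric.

In this paper we settle the general case. It turns out that \eqref{eq:GHT} is never attained, while \eqref{eq:logfree} can fail. We allow the two factors to have different symbols. We say that $p_1$ and $p_2$ \emph{share their rays} if any ray of $p_1$ and any ray of $p_2$ which are tangent at a point coincide near that point, as unoriented and unparametrised curves.

\begin{thm}[Endpoint bilinear quasimode estimates]\label{thm:main}
Let $\dim\M=3$. Let $u(h)$ and $v(\sigma)$ be localised quasimodes of Laplace-like symbols $p_1$ and $p_2$, and let $0<\sigma\le h\le h_0\ll1$.
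\begin{enumerate}[(i)]
\item There are constants $C$ and $C_N$, with $C$ independent of $N$, such that for all $N\ge2$
\begin{equation}\label{eq:main}
\|uv\|_{L^2}^2\le h^{-1}\min\Big\{C\log\frac{2h}\sigma,\ C_N+\frac CN|\log h|\Big\}.
\end{equation}
In particular, $\|uv\|_{L^2}=o\big(h^{-1/2}|\log h|^{1/2}\big)$ as $h\to0$, uniformly in $\sigma$.
\item If $p_1$ and $p_2$ share their rays, then \eqref{eq:logfree} holds.
\item If $\M$, $p_1$ and $p_2$ are real analytic, then \eqref{eq:logfree} holds.
\end{enumerate}
\end{thm}

When $p_1=p_2$, the hypothesis in (ii) still has content, because two rays may follow a tangent line in opposite directions. It holds for $|\theta|_g^2+V(y)-E$ with $V<E$, and for reversible Finsler metrics. It fails in a magnetic field, and magnetic fields show that both terms in \eqref{eq:main} are optimal.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $\sigma(h)\in(0,h]$ and $\omega(h)\ge1$ be any functions with $\omega(h)=o(|\log h|)$. There is a smooth one-form $A$ on the flat torus $\mathbb T^3$ such that the Laplace-like symbol $p=|\theta-A(y)|^2-1$ has localised quasimodes $u,v$ satisfying
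$$\|u(h)\,v(\sigma(h))\|_{L^2}^2\ges h^{-1}\min\Big\{\log\frac{2h}{\sigma(h)},\ \omega(h)\Big\}$$
along a sequence $h\to0$.
\end{thm}

For example, the power $1/2$ of the logarithm in \eqref{eq:GHT} cannot be lowered. Conditions (ii) and (iii) are sufficient for \eqref{eq:logfree}; we do not characterise all pairs of symbols for which it holds.

Our proof of (ii) uses only two derivatives in $y$. This strengthens the result of \cite{GZZ} for the Laplacian itself.

\begin{thm}[$C^{1,1}$ metrics]\label{thm:rough}
Let $g$ be a $C^{1,1}$ metric on a compact three-manifold without boundary. For $1\le\lambda\le\mu$ and $u,v\in H^2(\M)$,
$$\|uv\|_{L^2}\les\lambda^{1/2}\Big(\|u\|_{L^2}+\frac{\|(\Delta_g+\lambda^2)u\|_{L^2}}\lambda\Big)\Big(\|v\|_{L^2}+\frac{\|(\Delta_g+\mu^2)v\|_{L^2}}\mu\Big).$$
In particular, $\|uv\|_{L^2}\les\lambda^{1/2}$ for normalised eigenfunctions, or spectral clusters of unit width, with frequencies $\lambda$ and $\mu$.
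\end{thm}

The case $u=v$ is Smith's $L^4$ estimate \cite{Sm}. That estimate fails for $C^{1,\alpha}$ metrics with $\alpha<1$ by the examples of Smith and Sogge \cite{SmSo}, so the regularity is optimal in the H\"older scale.

\subsection*{Related literature}
Gan, Zhang and Zhu \cite{GZZ} prove \eqref{eq:logfree} for two oscillatory integral operators with a common smooth elliptic phase, and reduce spectral clusters to that case. For a single smooth Hamiltonian, Proposition \ref{prop}(b) below is essentially their estimate, with a different proof. They also obtain sharp multilinear bounds, and show that the logarithm is needed for a hyperbolic phase. Theorem \ref{thm:sharp} shows that ellipticity alone does not remove it.

Wang and Zhang \cite{WZ} studied the linear problem of restricting eigenfunctions to a submanifold of codimension two. They proved a little-$o$ improvement, its optimality, and a log-free bound in the analytic case. Our \S\ref{sec:radon} follows their strategy: the Bargmann transform (see Tataru \cite{Ta}), the theorem of Stein and Street \cite{SS}, and Taylor approximation below the scale $h^{1/N}$. The additional difficulty here is uniformity in a second parameter $\sigma$, which may be smaller than every power of $h$.

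Section \ref{sec:sharp} rests on Montgomery-Smith's Brownian counterexample to the endpoint Strichartz estimate \cite{MS}, which also inspired the curves in \cite{WZ}. The use of the Hilbert transform at this endpoint goes back to Chen and Sogge \cite{CS}. The reduction to evolution equations and the product kernel come from \cite{KTZ,GHT}. Lemma \ref{lem:kernel} is a short time asymptotic in the tradition of Fujiwara \cite{Fu} and Koch and Tataru \cite{KT}.

\subsection*{Organisation}
Section \ref{sec:loc} reduces Theorems \ref{thm:main} and \ref{thm:rough} to an estimate for two evolution equations, which is proved in Section \ref{sec:proof}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. The appendix computes the kernel of the propagator. Implicit constants never depend on $h$ or $\sigma$. For the semiclassical calculus we refer to \cite{Zw}.

\section{Semiclassical analysis and localisation}\label{sec:loc}

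\subsection{The model problem}
\begin{defn}
A \emph{cutoff} is a real, compactly supported function $c(t,x,\xi)$ on $\R\times\R^2\times\R^2$ with $\partial_{t,x}^\alpha\partial_\xi^\beta c\in L^\infty$ for $|\alpha|\le2$ and all $\beta$. A function $a(t,x,\xi)$ is \emph{admissible} if it is the sum of a cutoff and a real quadratic polynomial in $\xi$, and $\partial_\xi^2a$ is uniformly positive definite.
\end{defn}

If $c$ is smooth, put $c_h=c$. Otherwise let $c_h$ be the convolution of $c$ in $(t,x)$ with an even, nonnegative mollifier at scale $h^{1/2}$. In both cases
\begin{equation}\label{eq:moll}
|\partial_\xi^\beta(c-c_h)|\les h,\qquad|\partial_{t,x}^\alpha\partial_\xi^\beta c_h|\les h^{-\max(|\alpha|-2,0)/2}.
\end{equation}
Define $a_h$ in the same way. The Lagrangian
$$L(t,x,w)=\sup_\xi\big(w\cdot\xi-a(t,x,\xi)\big)$$
is admissible as a function of $(t,x,w)$, by the implicit function theorem. We write
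$$\check c(t,x,w)=c\big(t,x,\partial_wL(t,x,w)\big),\qquad m=(\det\partial_w^2L)^{1/2}.$$

Let $a_1,a_2$ be admissible and let $c_1,c_2$ be smooth cutoffs. Let $U_1(t,s)$ and $U_2(t,s)$ be the unitary propagators of $hD_t+a_{1,h}^w(t,x,hD_x)$ and $\sigma D_t+a_{2,\sigma}^w(t,x,\sigma D_x)$, where the superscript denotes Weyl quantisation. Put
$$\cE_1(t)=c_1^w(t,x,hD_x)U_1(t,0),\qquad\cE_2(t)=c_2^w(t,x,\sigma D_x)U_2(t,0).$$
Let $\Omega=\supp(\check c_1\check c_2)$, where $\check c_j$ is formed with $L_j$. With $I=[-T/2,T/2]$, let $\cC$ be the best constant in
$$\|\cE_1f\cdot\cE_2g\|_{L^2(I\times\R^2)}^2\le\cC h^{-1}\|f\|_{L^2}^2\|g\|_{L^2}^2.$$

\begin{prop}\label{prop}
If $T>0$ is small enough, the following hold for $0<\sigma\le h\le T$.
\begin{enumerate}[(a)]
\item $\cC\les\log(2h/\sigma)$.
\item If the Euler--Lagrange equations of $L_1$ and $L_2$ have the same solutions in a neighbourhood $\Omega'$ of $\Omega$, then $\cC\les1$.
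\item If $a_1,a_2$ are smooth and $L_1,L_2$ are real analytic near $\Omega$, then $\cC\les1$.
\item If $a_1,a_2$ are smooth, then $\cC\le C_N+C|\log h|/N$ for all $N\ge2$.
\end{enumerate}
\end{prop}

\subsection{Reduction of Theorems \ref{thm:main} and \ref{thm:rough}}
For Theorem \ref{thm:rough}, put $h=\lambda^{-1}$, $\sigma=\mu^{-1}$ and $p_1=p_2=|\theta|_g^2-1$, and normalise the two brackets to be one. Write $\|f\|_{H_h^2}=\|f\|_{L^2}+h^2\|f\|_{H^2}$. In both theorems $\|u\|_{H_h^2}\les1$, by localisation or by elliptic regularity. Sobolev's inequality gives
\begin{equation}\label{eq:sob}
\|f\|_{L^\infty}\les h^{-3/2}\|f\|_{H_h^2}.
\end{equation}
So we may assume that $h$ is small. By a partition of unity we may also assume that $u$ and $v$ are supported in a coordinate patch, and work in $\R^3$. We then have $\|p_1(y,hD)u\|_{L^2}\les h$ and $\|p_2(y,\sigma D)v\|_{L^2}\les\sigma$.

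We need the rules for composition and change of quantisation only modulo $O_{L^2\to L^2}(h)$. To this order they hold for symbols that are Lipschitz in $y$ and $C_0^\infty$ in $\theta$. Indeed, Schur's test gives
$$\|[\varphi,\psi(hD)]\|_{L^2\to L^2}\les h\|\nabla\varphi\|_{L^\infty}\qquad(\psi\in C_0^\infty),$$
and the general case follows by a Fourier series expansion in $\theta$.

\subsubsection*{The elliptic region}
If $\psi=1$ on a large ball, then $u^\flat=(1-\psi(hD))u$ is $O(h)$ in $H_h^2$. In Theorem \ref{thm:main} this follows from localisation. In Theorem \ref{thm:rough}, extend $g$ to $\R^3$. The commutator bound gives $\|p_1(y,hD)u^\flat\|_{L^2}\les h$, and the last term of the elliptic estimate
$$\|u^\flat\|_{H_h^2}\les\|p_1(y,hD)u^\flat\|_{L^2}+\|u^\flat\|_{L^2}$$
can be absorbed.

Take finitely many $\chi_i\in C_0^\infty(\R^6)$, with small supports meeting $\{p_1=0\}$, whose sum is one near the part of $\{p_1=0\}$ in $\supp u\times\supp\psi$. Put $u_i=\chi_i(y,hD)u$. Dividing $1-\sum\chi_i$ by $p_1$ shows that $u-\sum u_i$ is $O(h)$ in $H_h^2$. Decompose $v$ in the same way. By \eqref{eq:sob}, an $O_{H_h^2}(h)$ error in the first factor, or an $O_{L^2}(\sigma)$ error in the second, changes $\|uv\|_{L^2}$ by $O(h^{-1/2})$.

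It remains to estimate the products $u_iv_k$. By compactness, it suffices to do so when the two pieces are microlocalised in sufficiently small neighbourhoods of given points $(0,\theta^1)\in\{p_1=0\}$ and $(0,\theta^2)\in\{p_2=0\}$.

\subsubsection*{Factorisation}
Choose linear coordinates $y=(t,x)$, $\theta=(\theta_0,\xi)$ with $\partial_{\theta_0}p_j(0,\theta^j)\ne0$ for $j=1,2$. Near $(0,\theta^j)$ we have
$$\theta_0+a_j(t,x,\xi)=e_j(y,\theta)\,p_j(y,\theta),\qquad e_j\ne0,$$
and $\partial_\xi^2a_j$ is definite. Replacing a factor by its complex conjugate replaces $a_j$ by $-a_j(t,x,-\xi)$. This changes neither $|u_iv_k|$ nor the rays. We may therefore assume that \emph{both} Hessians are positive.

Let $q_j$ be the quadratic Taylor polynomial of $a_j(0,0,\cdot)$ at $\xi^j$. Cutting off $a_j-q_j$ to $|\xi-\xi^j|<\delta$, $|(t,x)|<\delta^3$, with $\delta$ small, extends $a_j$ to an admissible function. Choose $c_j$ equal to one near $(0,0,\xi^j)$ and with small support. Then choose $T$ as in Proposition \ref{prop}. Finally, take the pieces to be supported in $|t|<T/2$ and microlocalised inside $\{c_j=1\}$.

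The calculus and \eqref{eq:moll} give
$$F:=(hD_t+a_{1,h}^w)u_i=O_{L^2}(h),\qquad u_i=c_1^wu_i+O_{H_h^2}(h).$$
By Duhamel's formula,
$$|c_1^wu_i(t,x)|\le\int_I|\cE_1(t)f_s(x)|\,ds,\qquad f_s=h^{-1}U_1(0,s)F(s),\qquad\int_I\|f_s\|_{L^2}\,ds\les1.$$
The same applies to $v_k$. Minkowski's inequality now yields $\|u_iv_k\|_{L^2}^2\les(1+\cC)h^{-1}$.

\subsubsection*{Conclusion}
Parts (a) and (d) of Proposition \ref{prop} give Theorem \ref{thm:main}(i). For the other assertions let $w_j=\partial_\xi a_j(0,0,\xi^j)$. If $w_1\ne w_2$, then $\Omega$ is empty when the $c_j$ have small support, so (b) applies.

If $w_1=w_2$, then $\Omega$ lies in a small neighbourhood of $(0,0,w_1)$. In that neighbourhood the extremals of $L_j$ are the rays of $p_j$, parametrised by $t$. Hence (b) gives Theorem \ref{thm:main}(ii), and (c) gives Theorem \ref{thm:main}(iii). In Theorem \ref{thm:rough}, the conditions $w_1=w_2$ and $\partial_\xi^2a_j>0$ force $\theta^1=\theta^2$. Thus $L_1=L_2$ near $\Omega$, and (b) applies again. \qed

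\section{Proof of the endpoint bilinear estimates}\label{sec:proof}

Throughout this section
$$\tau=t-s,\qquad w=\frac{x-z}\tau,\qquad\ve=|\tau|+(h/|\tau|)^{1/2}.$$

\subsection{Kernels}
Let $a$ be admissible and $0<|\tau|\le T$. For small $T$, Poincar\'e's inequality shows that the integral of $L$ over the interval between $s$ and $t$ is strictly convex on paths with fixed ends. So there is exactly one extremal from $(s,z)$ to $(t,x)$, and it is the minimiser. Its acceleration is bounded, and hence its velocity is $w+O(\tau)$.

Let $S(t,x;s,z)=\int_s^tL$ be the action of this extremal, and let $S_h$ be the action for $a_h$. The two Lagrangians differ by $O(h)$, so the minimising property gives
\begin{equation}\label{eq:action}
|S-S_h|\les h|\tau|.
\end{equation}

For $h\le|\tau|\le T$, call an amplitude $k(x,z)$ \emph{$h$-regular} if
\begin{equation}\label{eq:reg}
|\partial_{x,z}^\alpha k|\le C_\alpha(h|\tau|)^{-|\alpha|/2}\quad\text{for all }\alpha.
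\end{equation}
Call a real phase $S(x,z)$ $h$-regular if $S/h$ satisfies \eqref{eq:reg} for $|\alpha|\ge2$ and the symmetric part of $-\tau\,\partial_x\partial_zS$ is uniformly positive definite. Let $\cI_h[S,k]$ be the operator with kernel
$$\frac1{2\pi ih\tau}e^{iS(x,z)/h}k(x,z).$$

\begin{lemma}\label{lem:L2}
If $S$ and $k$ are $h$-regular, then $\|\cI_h[S,k]\|_{L^2\to L^2}\les\|k\|_{L^\infty}^{1/2}$.
\end{lemma}

\begin{proof}
Scale $x$ and $z$ by $(h|\tau|)^{1/2}$. The new phase has bounded derivatives of order at least two, and the determinant of its mixed Hessian is bounded below. For such phases, the theorem of Asada and Fujiwara \cite{AF} bounds the operator by $\|k\|_{C^n}$ for some fixed $n$. Now use $\|k\|_{C^n}\les\|k\|_{L^\infty}^{1/2}\|k\|_{C^{2n}}^{1/2}$.
\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:kernel}
Let $U$ be the propagator of $hD_t+a_h^w$, with $a$ admissible. Let each of $c,d$ be a cutoff or the constant $1$. If $T$ is small and $h\le|\tau|\le T$, then
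$$c_h^w(t)U(t,s)d_h^w(s)=\cI_h[S_h,k],\qquad k(x,z)=(\check c\,\check d\,m)(t,x,w)+O(\ve^{1/2}),$$
where $S_h$ and $k$ are $h$-regular.
\end{lemma}

\subsection{Comparable frequencies}
We first prove part (a). The operator $\cE_1(t)\cE_1(s)^*$ maps $L^1$ to $L^\infty$ with norm $O((h|\tau|)^{-1})$. For $|\tau|\ge h$ this follows from Lemma \ref{lem:kernel}. For $|\tau|\le h$ it follows from $\|c_1^w\|_{L^2\to L^\infty}\les h^{-1}$.

Let $r\ge4$ and $1/q+1/r=1/2$. Interpolation with the $L^2$ bound gives the bound $C(h|\tau|)^{-2/q}$ from $L^{r'}$ to $L^r$. Convolution with $|\tau|^{-2/q}$ maps $L^{q'}(\R)$ to $L^q(\R)$ with norm $O((1-2/q)^{-1})=O(r)$, by Lieb's formula for the constant \cite{Li}. The $TT^*$ argument, with $q$ and $r$ interchanged for $\cE_2$, gives
$$\|\cE_1f\|_{L_t^qL_x^r}^2\les r\,h^{-2/q}\|f\|_{L^2}^2,\qquad\|\cE_2g\|_{L_t^rL_x^q}^2\les\sigma^{-2/r}\|g\|_{L^2}^2,$$
uniformly in $r$. By H\"older's inequality, $\cC\les r(h/\sigma)^{2/r}$. Take $r=4+\log(h/\sigma)$. \qed

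\subsection{The product kernel}
For $G\in L^2(\R^4)$ let $\mathcal R(t)G(x)=[(\cE_1(t)\otimes\cE_2(t))G](x,x)$. Then $\cC h^{-1}$ is at most the norm on $L^2(I\times\R^2)$ of
$$F\mapsto\int_IK(t,s)F(s)\,ds,\qquad K(t,s)=\mathcal R(t)\mathcal R(s)^*.$$
The bound $\|c_1^w\|_{L^2\to L^\infty}\les h^{-1}$ gives $\|\mathcal R(t)\|\les h^{-1}$. So the region $|\tau|\le h$ contributes $O(h^{-1})$.

The kernel of $K(t,s)$ is the pointwise product of the kernels of $c_j^w(t)U_j(t,s)c_j^w(s)$, $j=1,2$. Put
$$\nu=\frac\sigma{h+\sigma}\in(0,\tfrac12],\qquad\hbar=\frac{h\sigma}{h+\sigma}=\nu h=(1-\nu)\sigma.$$
For $h\le|\tau|\le T$, Lemma \ref{lem:kernel} gives
\begin{equation}\label{eq:product}
K(t,s)=\frac{\cI_\hbar[S,k]}{2\pi i(h+\sigma)\tau},\qquad S=\nu S_{1,h}+(1-\nu)S_{2,\sigma},
\end{equation}
where
$$k=b(t,x,w)+O(\ve^{1/2}),\qquad b=\check c_1^2\check c_2^2m_1m_2.$$
Both $S$ and $k$ are $\hbar$-regular. This is where we use that the two Hessians have the same sign. Therefore $\cC\les1+\|\mathcal H\|$, where
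$$\mathcal HF(t)=\int_{s\in I,\ |t-s|>h}\cI_\hbar[S,k]F(s)\,\frac{ds}{t-s}.$$

Call a change in $\cI_\hbar[S,k]$ \emph{negligible} if its operator norm is $O(\ve^{1/4})$. Since $\int_h^T\ve^{1/4}\,d\tau/\tau\les1$, a negligible change alters $\mathcal H$ by a uniformly bounded operator. By Lemma \ref{lem:L2}, it is negligible to change $k$ by an $\hbar$-regular amplitude of size $O(\ve^{1/2})$.

Finally, let
$$L_*=\nu L_1+(1-\nu)L_2.$$
Let $a_*$ be its Legendre transform, and define the cutoff $c_*$ by $\check c_*m_*=b$, where $\check c_*$ and $m_*$ are formed with $L_*$. The bounds on $a_*$ and $c_*$ are uniform in $\nu\in[0,\frac12]$.

\subsection{Symbols sharing their rays}
We prove (b). Let $U_*$ be the propagator of $\hbar D_t+a_{*,\hbar}^w(t,x,\hbar D_x)$. By Lemma \ref{lem:kernel},
$$c_{*,\hbar}^w(t)U_*(t,s)=\cI_\hbar[S_{*,\hbar},k_*],\qquad k_*=b(t,x,w)+O(\ve^{1/2}).$$
Let $\varphi(t,x,w)\in C_0^\infty(\Omega')$ equal one on $\Omega$. It is $\hbar$-regular as a function of $(x,z)$, and multiplying $k$ and $k_*$ by $\varphi$ is negligible.

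Suppose that $(t,x,w)$ lies in a small fixed neighbourhood of $\supp\varphi$. If $T$ is small, the $L_1$-extremal from $(s,z)$ to $(t,x)$ stays in $\Omega'$. It is then also an extremal of $L_2$, and hence of $L_*$. So the unregularised actions satisfy
$$S_*=\nu S_1+(1-\nu)S_2$$
exactly. By \eqref{eq:action},
$$\Theta:=\frac{S-S_{*,\hbar}}\hbar=O\Big(\frac{\nu h+(1-\nu)\sigma+\hbar}\hbar\,|\tau|\Big)=O(\tau).$$
This holds on a ball of radius comparable to $(\hbar|\tau|)^{1/2}$ about each $(x,z)$ in the support of $\varphi$. As $\Theta$ satisfies \eqref{eq:reg}, with $\hbar$ in place of $h$, for $|\alpha|\ge2$, it does so on $\supp\varphi$ for all $\alpha$. Thus $\varphi\cdot(e^{i\Theta}k-k_*)$ is $\hbar$-regular and $O(\ve^{1/2})$.

It follows that $\cI_\hbar[S,k]-c_{*,\hbar}^w(t)U_*(t,s)$ is negligible. Up to a bounded operator,
$$\mathcal HF(t)=c_{*,\hbar}^w(t)U_*(t,0)\int_{s\in I,\ |t-s|>h}\frac{U_*(0,s)F(s)}{t-s}\,ds.$$
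The integral is a truncated Hilbert transform of an $L^2(\R^2)$-valued function, so $\|\mathcal H\|\les1$. \qed

\subsection{General smooth symbols}\label{sec:radon}
Now let $a_1,a_2$ be smooth, so that no regularisation occurs. We may replace $k$ by $b$ at negligible cost. Write
$$S=\tau\,\Sigma(t,\tau,x,w;\nu).$$
The function $\Sigma$ is smooth up to $\tau=0$, where it equals $L_*$. Indeed, the mean velocity of an $a_j$-trajectory, and the mean of $L_j$ along it, are smooth functions of $(t,\tau,x,\xi)$, where $\xi$ is the final momentum. The first has $\xi$-derivative $\partial_\xi^2a_j+O(\tau)$, so it can be inverted.

Outside a compact set, $\Sigma$ is a quadratic polynomial in $w$. For small $T$, the matrix $\Sigma_{ww}$ is uniformly positive definite. The relations
\begin{equation}\label{eq:Gamma}
\rho=(x,\Sigma_w+\tau\Sigma_x),\qquad\Gamma=(x-\tau w,\Sigma_w),\qquad\Psi=\tau\Sigma
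\end{equation}
then define $\Gamma(t,\tau,\rho;\nu)\in\R^4$ and $\Psi(t,\tau,\rho;\nu)\in\R$ as smooth functions. The map $\rho\mapsto\Gamma$ is the symplectic diffeomorphism generated by $S$. At $\tau=0$ we have $\Gamma=\rho$ and $\Psi=0$.

\subsubsection{Phase space representation}
For $\rho=(x_0,\xi_0)$ put
$$\phi_\rho(x)=(\pi\hbar)^{-1/2}e^{i\xi_0\cdot(x-x_0)/\hbar}e^{-|x-x_0|^2/2\hbar},\qquad BF(\rho)=(2\pi\hbar)^{-1}\langle F,\phi_\rho\rangle.$$
The Bargmann transform $B$ is an isometry from $L^2(\R^2)$ into $L^2(\R^4)$.

\begin{lemma}\label{lem:barg}
$\cI_\hbar[S,b]F=B^*\big[c_*(t,\cdot)\,e^{i\Psi/\hbar}\,(BF)\circ\Gamma\big]+O_{L^2}\big(\ve^{1/2}\|F\|_{L^2}\big)$.
\end{lemma}

\begin{proof}
Let $(x_0,w_0)$ correspond to $\rho=(x_0,\xi_0)$ under \eqref{eq:Gamma}. Substitute $x=x_0+\hbar^{1/2}X$ and $w=w_0+(\hbar/|\tau|)^{1/2}Y$, and put $\tau'=\sgn(\tau)|\tau|^{1/2}$. By \eqref{eq:Gamma} the terms linear in $Y$ cancel, and
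$$\cI_\hbar[S,b]\phi_{\Gamma(\rho)}(x)=e^{i\Psi/\hbar}(\pi\hbar)^{-1/2}e^{i\xi_0\cdot(x-x_0)/\hbar}G(X),$$
$$G(X)=\frac{\sgn\tau}{2\pi i}\int e^{iQ(X,Y)}\,b(t,x,w)\,e^{-|X-\tau'Y|^2/2}\,dY.$$
Here $Q$ is $\tau\Sigma/\hbar$ minus its affine part at $X=Y=0$.

Let $Q_0=\frac12\sgn(\tau)\langle\Sigma_{ww}(x_0,w_0)Y,Y\rangle$. The difference $Q-Q_0$ and all its derivatives are $O(\ve^{1/2}\langle(X,Y)\rangle^3)$. For $0\le r\le1$, define an oscillatory integral $G_r$ by replacing $Q$ with $Q_r=rQ+(1-r)Q_0$, replacing $\tau'$ with $r\tau'$, and evaluating $b$ at $(x_0,w_0)+r(x-x_0,w-w_0)$.

The derivatives of $Q_r$ of order at least two are bounded, and $|Y|\les|\nabla_YQ_r|+|\tau'||X|$. For small $T$ this gives
$$\langle\nabla_YQ_r\rangle\,\langle X-r\tau'Y\rangle\ges\langle(X,Y)\rangle.$$
Integrate by parts with $\langle\nabla_YQ_r\rangle^{-2}(1-i\nabla_YQ_r\cdot\nabla_Y)$. The integrands of $G_r$ and of its $X$-derivatives then decay rapidly in $(X,Y)$. The same holds for $\partial_rG_r$, with an extra factor $\ve^{1/2}$. Hence, in every Schwartz seminorm,
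$$G=G_0+O(\ve^{1/2})=c_*(t,\rho)e^{-|X|^2/2}+O(\ve^{1/2}),$$
where we have evaluated the Gaussian integral $G_0$. In other words,
$$\cI_\hbar[S,b]\phi_{\Gamma(\rho)}=e^{i\Psi/\hbar}\big(c_*(t,\rho)\phi_\rho+\ve^{1/2}\tilde\phi_\rho\big).$$
Here $\tilde\phi_\rho$ has the form of $\phi_\rho$, with the Gaussian replaced by a member of a bounded subset of the Schwartz space.

Insert this into $F=(2\pi\hbar)^{-1}\int BF(\Gamma(\rho))\phi_{\Gamma(\rho)}\,d\rho$. The inner products $\langle\tilde\phi_\rho,\tilde\phi_{\rho'}\rangle$ decay rapidly in $|\rho-\rho'|/\hbar^{1/2}$, so Schur's test bounds the error term.
\end{proof}

Extend $F$ by zero outside $I$, and put $f(t,\cdot)=BF(t)$. It remains to estimate
\begin{equation}\label{eq:W}
\mathcal Wf(t,\rho)=c_*(t,\rho)\int_{h<|\tau|<T}e^{i\Psi/\hbar}f\big(t-\tau,\Gamma(t,\tau,\rho;\nu)\big)\frac{d\tau}\tau
\end{equation}
in $L^2(I\times\R^4)$. Since $\Gamma$ preserves volume,
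\begin{equation}\label{eq:far}
\text{the range }\delta<|\tau|<T\text{ contributes at most }C\log(1/\delta)\,\|F\|_{L^2}.
\end{equation}

\subsubsection{Real analytic symbols}
We use the following consequence of the theorem of Stein and Street. A version without the phase is given in \cite{WZ}.

\begin{lemma}\label{lem:SS}
Let $Z\subset\R^d\times\R^e$ be compact, with slices $Z_\zeta=\{Y:(Y,\zeta)\in Z\}$. Let $\gamma(\tau,Y,\zeta)\in\R^d$ and $\psi(\tau,Y,\zeta)\in\R$ be real analytic near $\{0\}\times Z$, with $\gamma=Y$ and $\psi=0$ when $\tau=0$. There are $T_0>0$ and $C$ such that
$$\Big\|\int_{\delta_1<|\tau|<\delta_2}e^{i\Lambda\psi(\tau,Y,\zeta)}f\big(\gamma(\tau,Y,\zeta)\big)\frac{d\tau}\tau\Big\|_{L^2(Z_\zeta)}\le C\|f\|_{L^2(\R^d)}$$
for all $\zeta$, all $\Lambda\in\R$ and all $0<\delta_1<\delta_2\le T_0$.
\end{lemma}

\begin{proof}
We recall \cite[Corollary 5.6]{SS}. Let $\tilde\gamma_\tau(P)$ be real analytic near $(0,P_0)$, with $\tilde\gamma_0(P)=P$. Then there are $\tau_0>0$ and a neighbourhood $\mathcal N$ of $P_0$ such that
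$$g\mapsto\int g(\tilde\gamma_\tau(\cdot))\,\mathcal K(\tau)\,d\tau$$
is bounded from $L^2$ to $L^2(\mathcal N)$ whenever $\mathcal K=\sum_{j\ge0}2^j\varsigma_j(2^j\tau)$ and $\{\varsigma_j\}$ is a bounded set of mean zero functions in $C_0^\infty(-\tau_0,\tau_0)$.

Take $\varsigma_j=n_j\varsigma$, where $\varsigma$ is an odd dyadic piece of $1/\tau$ and $(n_j)\in\ell^\infty$. By the closed graph theorem, the operator norm is $O(\sup|n_j|)$. A sharp truncation of $1/\tau$ differs from such a kernel by a function of bounded $L^1$ norm. So the sharp truncations are uniformly bounded as well.

Apply this near each point of $Z$, with an extra real variable $\alpha$ near zero, to
$$\tilde\gamma_\tau(Y,\alpha,\zeta)=(\gamma,\alpha+\psi,\zeta),\qquad g=f(Y)\,e^{i\Lambda\alpha}\mathbf 1_{|\alpha|\le1}\,g_0(\zeta).$$
We obtain the square of the required inequality, locally in $Y$, averaged in $\zeta$ against $|g_0|^2$. For $f\in C_0^\infty$ the truncated integral is continuous in $\zeta$, so we may let $|g_0|^2$ tend to a point mass. Compactness of $Z$ finishes the proof.
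\end{proof}

Under the hypothesis of (c), $\Sigma$ is real analytic for $\tau$ near $0$ and $(t,x,w)$ near $\Omega$. So $\Gamma$ and $\Psi$ are real analytic in all variables near $\{\tau=0\}\times Z$, where
$$Z=\{(t,\rho,\nu):\ \rho=(x,\partial_wL_*(t,x,w)),\ (t,x,w)\in\Omega,\ 0\le\nu\le\tfrac12\}.$$
This compact set contains the support of $c_*$. Apply Lemma \ref{lem:SS} with $Y=(t,\rho)$, $\zeta=\nu$ and $\Lambda=1/\hbar$, and use \eqref{eq:far} for $|\tau|>T_0$. This proves (c). \qed

\subsubsection{Smooth symbols}
We prove (d). The phase in \eqref{eq:W} has size $1/\hbar$, which is not bounded by any power of $1/h$. So before using Taylor's formula we remove the motion of the high frequency factor.

Let $\kappa_t$ be the Hamilton flow of $a_2$ from time $0$ to time $t$, and let $\mathcal A(t,\rho)$ be the action along the trajectory from $\rho$. The map
$$f\mapsto f^\sharp(t,\rho)=e^{-i\mathcal A(t,\rho)/\hbar}f(t,\kappa_t\rho)$$
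is unitary. It transforms \eqref{eq:W} into an operator of the same form, with a bounded amplitude supported in a fixed compact set, and with
$$\Gamma^\sharp=\kappa_{t-\tau}^{-1}\Gamma(t,\tau,\kappa_t\rho;\nu),\qquad\Psi^\sharp=\Psi(t,\tau,\kappa_t\rho;\nu)-\mathcal A(t,\rho)+\mathcal A(t-\tau,\Gamma^\sharp).$$
When $\nu=0$ we have $S=S_2$, so $\Gamma^\sharp=\rho$ and $\Psi^\sharp=0$. The same is true when $\tau=0$. Hence
$$\Gamma^\sharp=\rho+\nu\tau\Gamma',\qquad\Psi^\sharp/\hbar=\tau\Psi'/h,$$
where $\Gamma'$ and $\Psi'$ are smooth in $(t,\tau,\rho,\nu)$, up to $\nu=0$. Differentiating the definition of $B$ shows that, for each compact $E\subset\R^4$,
\begin{equation}\label{eq:grad}
\hbar\|\nabla_\rho f^\sharp\|_{L^2(\R\times E)}\les\|F\|_{L^2}.
\end{equation}

Let $\delta=h^{1/N}$. By \eqref{eq:far}, the range $|\tau|>\delta$ contributes $CN^{-1}|\log h|\,\|F\|_{L^2}$. We may assume that $h$ is small depending on $N$, since otherwise \eqref{eq:far} bounds the whole integral by $C_N\|F\|_{L^2}$.

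Tile the support of the amplitude by cubes $\square\subset\R^5$ of side $\delta$. Let $P$ and $P'$ be the Taylor polynomials of $\Gamma'$ and $\Psi'$ of degree $N-1$ in $(\tau,t,\rho)$, taken at $\tau=0$ and the centre of $\square$. For $(t,\rho)\in\square$ and $|\tau|<\delta$, the errors are $O_N(\delta^N)=O_N(h)$. Since $\nu h=\hbar$,
$$|\Gamma^\sharp-(\rho+\nu\tau P)|\le C_N\hbar|\tau|,\qquad|\Psi^\sharp/\hbar-\tau P'/h|\le C_N|\tau|.$$

Every convex combination of the maps $\Gamma^\sharp$ and $\rho+\nu\tau P$ has $\rho$-derivative $\Id+O_N(\delta)$ on $\square$. All the points involved lie in a fixed dilate $\square^*$ of $\square$. By the fundamental theorem of calculus, passing to the polynomials therefore changes $e^{i\Psi^\sharp/\hbar}f^\sharp(t-\tau,\Gamma^\sharp)$ in $L^2(\square)$ by at most
$$C_N|\tau|\big(\|f^\sharp\|_{L^2(\square^*)}+\hbar\|\nabla_\rho f^\sharp\|_{L^2(\square^*)}\big).$$
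This is integrable against $d\tau/|\tau|$.

To the polynomial operator apply Lemma \ref{lem:SS}, with $\Lambda=1/h$ and with $Y\in[-1,1]^5$ measured from the centre of $\square$. The parameter $\zeta$ is the vector of coefficients of $\nu P$ and $P'$, which lies in a compact set depending only on $N$. The resulting bound is $C_N\|f^\sharp\|_{L^2(\square^*)}$.

The cubes $\square^*$ have bounded overlap. Summing the squares and using \eqref{eq:grad}, we find that the range $h<|\tau|<\delta$ contributes at most $C_N\|F\|_{L^2}$. This proves (d), and completes the proof of Proposition \ref{prop}. \qed

\section{Sharpness of the endpoint estimates}\label{sec:sharp}

\subsection{Flat model}
We first find a smooth curve along which a free Schr\"odinger wave is logarithmically large.

\begin{lemma}\label{lem:curve}
For every large $R$ there are $\beta\in C_0^\infty((0,1);\R^2)$ and $f\in L^2(\R^2)$ such that $\|\beta\|_{C^n}\le C_nR^{12n+1}$ for all $n$, $\supp f\subset\{|\Xi|\le R\}$, $\|f\|_{L^2}=1$, and
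$$\int_0^1|Ef(r)|^2\,dr\ge\log R,\qquad Ef(r):=\int e^{i(\beta(r)\cdot\Xi-r|\Xi|^2/2)}f(\Xi)\,d\Xi.$$
\end{lemma}

\begin{proof}
Let $J=[\frac13,\frac23]$. For a path $W$, put
$$g_W(\Xi)=\mathbf 1_{|\Xi|\le R}\int_Je^{-i(W(r)\cdot\Xi-r|\Xi|^2/2)}\,dr.$$
If $W$ is planar Brownian motion, then for $1\le|\Xi|\le R$
$$\mathbb E|g_W(\Xi)|^2=2\,\mathrm{Re}\int_0^{1/3}\big(\tfrac13-r\big)e^{-(1-i)r|\Xi|^2/2}\,dr=\frac2{3|\Xi|^2}+O(|\Xi|^{-4}).$$
Thus $\mathbb E\|g_W\|_{L^2}^2=\frac{4\pi}3\log R+O(1)$. We always have $\|g_W\|_{L^2}^2\le R^2$, and the event $\|W\|_{C^{1/3}[0,1]}>R$ has probability $O(R^{-2})$. So some path satisfies both $\|W\|_{C^{1/3}}\le R$ and $\|g_W\|_{L^2}^2\ge4\log R$.

Mollify this path at scale $R^{-12}$, and multiply by a fixed function in $C_0^\infty(0,1)$ that equals one on $J$. The result $\beta$ obeys the derivative bounds, and $|\beta-W|\les R^{-3}$ on $J$. Hence $\|g_\beta-g_W\|_{L^2}\les R^{-1}$. With $f=g_\beta/\|g_\beta\|_{L^2}$ we get
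$$\int_JEf(r)\,dr=\|g_\beta\|_{L^2}\ge(\log R)^{1/2}.$$
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Magnetic Laplacians}
We prove Theorem \ref{thm:sharp}. Use coordinates $(t,x)\in(-\pi,\pi)^3$ on the torus, and consider
$$p(y,hD)=(hD_t)^2+|hD_x-A(t)|^2-1,\qquad A:\R\to\R^2.$$
Waves that travel in opposite directions along the $t$-axis are deflected in opposite directions by $A$. We arrange for their relative deflection to be a rescaled copy of $\beta$.

\subsubsection{The potential}
Fix a large constant $R_0$. For $j\ge1$ let $\ell=2^{-j}$, and parametrise $I_j=[\ell,2\ell]$ by $t=\ell(1+r)$. Given $h$, put $\sigma=\sigma(h)$ and
$$R=R_0\min\{(h/\sigma)^{1/6},\,e^{\omega(h)}\}.$$
With $\beta$ and $f$ from Lemma \ref{lem:curve}, define
$$\gamma(t)=\tfrac12(h\ell)^{1/2}\beta(r),\qquad A_j=\frac{\dot\gamma}{\sqrt{1+|\dot\gamma|^2}}\in C_0^\infty(I_j).$$
Since $R=h^{-o(1)}$, we can choose $h=h_j\to0$ so small that
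\begin{equation}\label{eq:choice}
\|A_j\|_{C^j}\le4^{-j},\qquad\sup|A_j|+R(h/\ell)^{1/2}\le h^{1/3}\le\tfrac14,\qquad R^3h^{2/3}\le R_0^{-1}.
\end{equation}
Then $A=\sum_jA_j$ is smooth, is supported in $[0,1]$, and satisfies $|A|\le\frac14$.

\subsubsection{The quasimodes}
Fix $j$. For $|\xi|\le\frac14$ let
$$\Phi(t,\xi)=\int_\ell^t\sqrt{1-|\xi-A(t')|^2}\,dt'.$$
Take $\chi\in C_0^\infty((-2,2)^3)$ equal to one on $[-1,1]^3$, and put
\begin{align*}
u&=\frac{\chi(t,x)}{(h\ell)^{1/2}}\int e^{i(x\cdot\xi+\Phi(t,\xi))/h}f(\Xi)\,d\Xi,&\xi&=(h/\ell)^{1/2}\Xi,\\
v&=\frac{\chi(t,x)}{(\sigma\ell)^{1/2}}\int_{|\Xi|\le1/2}e^{i(x\cdot\eta-\Phi(t,\eta))/\sigma}\,d\Xi,&\eta&=(\sigma/\ell)^{1/2}\Xi.
\end{align*}
We have
$$p(y,hD)e^{i(x\cdot\xi\pm\Phi)/h}=\mp ih\,\partial_t^2\Phi\,e^{i(x\cdot\xi\pm\Phi)/h}.$$
Plancherel's theorem in $x$ therefore gives $\|u\|_{L^2}+\|v\|_{L^2}\les1$, $\|p(y,hD)u\|_{L^2}\les h$ and $\|p(y,\sigma D)v\|_{L^2}\les\sigma$, uniformly in $j$. Both phases have bounded derivatives, so $u$ and $v$ are localised, by non-stationary phase.

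To meet the normalisation in Definition \ref{def:qm}, add $\chi_0e^{it/h}$ to $u$ and $\chi_0e^{it/\sigma}$ to $v$, where $\chi_0$ is a fixed bump supported in $2<t<3$. Then divide by the norms, which are now comparable to one. This affects the lower bound below only by a constant.

\subsubsection{The lower bound}
On $I_j$ we have $A/\sqrt{1-|A|^2}=\dot\gamma$. So for $t\in I_j$ and $|\xi|\le h^{1/3}$, Taylor's formula gives
\begin{equation}\label{eq:Phi}
\Phi(t,\xi)=\Phi(t,0)+\gamma(t)\cdot\xi-\tfrac12\ell r|\xi|^2+O(\ell|\xi|^2h^{2/3}).
\end{equation}
Let $x=\gamma(t)+x'$, with $|x'|\le R_0^{-3}(\sigma\ell)^{1/2}$.

In the phase of $v$ the terms containing $\gamma$ cancel. Apart from $-\Phi(t,0)/\sigma$, that phase is at most one in absolute value. Hence $|v|\ges(\sigma\ell)^{-1/2}$.

In the phase of $u$ the terms containing $\gamma$ add up. Since $R^3\le R_0^3(h/\sigma)^{1/2}$, we have $|x'\cdot\xi|/h\le R^{-2}$. So by \eqref{eq:Phi} the phase equals
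$$\Phi(t,0)/h+\beta(r)\cdot\Xi-\tfrac12r|\Xi|^2+O(R^{-2}+R^2h^{2/3}).$$
Now $\|f\|_{L^1}\les R$, so \eqref{eq:choice} gives
$$(h\ell)^{1/2}|u(t,\gamma(t)+x')|=|Ef(r)|+O(1)$$
with an absolute constant. If $R_0$ is large, Lemma \ref{lem:curve} yields
$$\int_{I_j}|u(t,\gamma(t)+x')|^2\,dt\ges h^{-1}\log R.$$
Integrating over the disc of values of $x'$, whose area is comparable to $\sigma\ell$, we obtain
$$\|uv\|_{L^2}^2\ges h^{-1}\log R\ges h^{-1}\min\{\log(2h/\sigma),\,\omega(h)\}.$$
This proves Theorem \ref{thm:sharp}. \qed

\section{Appendix: The kernel of the propagator}

We prove Lemma \ref{lem:kernel}.

\subsection{Rescaling}
Parametrise time by $s+r\tau$ with $0\le r\le1$, and put $x=(h|\tau|)^{1/2}X$, $\xi=(h/|\tau|)^{1/2}\Xi$. Then $U(t,s)$ becomes the time one propagator $V$ of $D_r+H^w(r,X,D_X)$, where $H=\tau a_h/h$. Kernels in the original variables are $(h|\tau|)^{-1}$ times those in the new ones. We keep the letters $c,d$ for the rescaled $c_h(t,\cdot),d_h(s,\cdot)$. By \eqref{eq:moll}:
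\begin{itemize}
\item $H_{\Xi\Xi}=\sgn(\tau)\partial_\xi^2a_h$, while $H_{X\Xi}$ and $H_{XX}$ are $O(\tau)$;
\item the derivatives of $H$ in $(X,\Xi)$ of order at least three are $O(\ve)$;
\item $c$ and $d$ are bounded, and their derivatives of positive order are $O(\ve)$.
\end{itemize}

Consequently the Hamilton flow $(X_0,\Xi_0)\mapsto(X_1,\Xi_1)$ has bounded derivatives of every positive order, and
\begin{equation}\label{eq:twist}
\frac{\partial X_1}{\partial\Xi_0}=\int_0^1H_{\Xi\Xi}\,dr+O(\tau).
\end{equation}
For small $T$, the symmetric part of this matrix is uniformly definite, with the sign of $\tau$. So $\Xi_0$ and $\Xi_1$ are functions of $(X_1,X_0)$ with bounded derivatives of every positive order. The rescaled action $\mathcal S=S_h/h$ has gradient $(\Xi_1,-\Xi_0)$. This shows that $S_h$ is $h$-regular.

\subsection{Following a trajectory}
Let $\cT_{(X_0,\Xi_0)}f(X)=e^{i\Xi_0\cdot(X-X_0)}f(X-X_0)$. Let $\varrho(r)$ be a trajectory of $H$, with action $\mathcal S$. Let $H_\varrho$ be $H(r,\varrho(r)+\cdot)$ minus its affine part at the origin, and let $V_\varrho$ be its time one propagator. Differentiating in $r$ and using Hamilton's equations gives
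\begin{equation}\label{eq:frame}
V=e^{i\mathcal S}\,\cT_{\varrho(1)}V_\varrho\,\cT_{\varrho(0)}^*.
\end{equation}

Let $\cQ^N$ be the space with norm $\sum_{|\alpha|+|\beta|\le N}\|X^\alpha D^\beta f\|_{L^2}$. Consider a symbol that is a monomial of degree $n$ times a function with all derivatives bounded. By the Calder\'on--Vaillancourt theorem, its quantisation maps $\cQ^{N+n}$ to $\cQ^N$. The first derivatives of $H_\varrho$ are sums of such symbols with $n=1$, and its higher derivatives are bounded. Commuting $X^\alpha D^\beta$ through the equation and applying Gronwall's inequality, we see that the propagator of $H_\varrho$ is uniformly bounded on every $\cQ^N$.

Now let $\varrho$ join the two given endpoints. Let $A_0$ be $\partial_\xi^2a_h$ at its final point, and put
$$\tilde V=c(\varrho(1)+\cdot)^w\,V_\varrho\,d(\varrho(0)+\cdot)^w,\qquad V_0=c(\varrho(1))\,d(\varrho(0))\,e^{-\frac i2\sgn(\tau)\langle A_0D,D\rangle}.$$
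Along the trajectory, $\partial_\xi^2a_h$ varies by $O(\tau)$. So $H_\varrho-\frac12\sgn(\tau)\langle A_0\Xi,\Xi\rangle$ is $\ve$ times a sum of symbols of the above type with $n\le3$. Duhamel's formula gives
\begin{equation}\label{eq:close}
\|\tilde V-V_0\|_{\cQ^{N+3}\to\cQ^N}\les\ve.
\end{equation}

\subsection{The kernel}
Write
$$\delta_Z=(2\pi)^{-2}\int\psi_{Z,\Xi}\,d\Xi,\qquad\psi_{Z,\Xi}=\cT_{(Z,\Xi)}e^{-|\cdot|^2/2}.$$
Let $|Z|\le1$. The origin is fixed by the flow of $H_\varrho$. So by \eqref{eq:twist}, the trajectory of $H_\varrho$ from $(Z,\Xi)$ ends at a point $(X',\Xi')$ with $|\Xi|\les1+|X'|$ and $|\Xi'|\les\langle\Xi\rangle$.

Apply \eqref{eq:frame} to this trajectory of $H_\varrho$. It shows that $\tilde V\psi_{Z,\Xi}$ is $\cT_{(X',\Xi')}$ applied to a member of a bounded subset of the Schwartz space. The $Z$-derivatives have the same form, up to powers of $\Xi$. Therefore
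$$|\partial_{X,Z}^\alpha\tilde V\psi_{Z,\Xi}(X)|\le C_{\alpha,N}\langle\Xi\rangle^{-N}\qquad(|X|,|Z|\le1),$$
and the same holds for $V_0$. Integrating in $\Xi$, we find that all derivatives of the kernel $\tilde V(X,Z)$ are uniformly bounded near the origin.

By \eqref{eq:close} with $N=2$, we also have $|(\tilde V-V_0)\psi_{0,\Xi}(0)|\les\ve\langle\Xi\rangle^5$. The geometric mean of the two bounds is $O(\ve^{1/2}\langle\Xi\rangle^{-3})$. Hence
$$\tilde V(0,0)=V_0(0,0)+O(\ve^{1/2})=\frac{\sgn\tau}{2\pi i}\,c(\varrho(1))\,d(\varrho(0))\,(\det A_0)^{-1/2}+O(\ve^{1/2}).$$

By \eqref{eq:frame}, the kernel of $c^wVd^w$ at $(X_1+X,X_0+Z)$ is $e^{i(\mathcal S+\Xi_1\cdot X-\Xi_0\cdot Z)}\tilde V(X,Z)$. The exponent is the affine part of the action at $(X_1,X_0)$. If $\mathcal S'(X,Z)$ denotes the rest of the action, then the amplitude in Lemma \ref{lem:kernel} is
$$k=2\pi i\sgn(\tau)\,e^{-i\mathcal S'(X,Z)}\,\tilde V(X,Z).$$
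The endpoints were arbitrary, so $k$ is $h$-regular.

Finally, in the original variables the momentum along $\varrho$ is $\partial_wL(t,x,w)+O(\tau)$. Using \eqref{eq:moll} and $h\le|\tau|$, we conclude that $c(\varrho(1))\,d(\varrho(0))\,(\det A_0)^{-1/2}=(\check c\,\check d\,m)(t,x,w)+O(\tau)$. \qed

\end{document}
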